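\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{stmaryrd,amsmath,amssymb,hyperref}

\newcommand{\letrec}[2]{\mathsf{letrec}\ #1\ \mathsf{in}\ #2}
\newcommand{\unf}[1]{\llbracket #1\rrbracket}
\newcommand{\gr}[1]{\mathsf{G}(#1)}
\newcommand{\aut}[1]{\mathsf{A}(#1)}
\newcommand{\rb}[1]{\mathsf{R}(#1)}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\lv}{\mathsf{lv}}
\newcommand{\bind}{\mathsf{b}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\find}{\mathsf{find}}
\newcommand{\link}{\mathsf{link}}

\begin{document}
\title[Maximal Sharing for Cyclic Lambda Terms]
      {Maximal Sharing for Cyclic Lambda Terms in Quasi-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lambda calculus with letrec, term graphs, maximal sharing,
  alpha-equivalence, automata minimisation}

\begin{abstract}
In this paper we study terms of the $\lambda$-calculus with $\mathsf{letrec}$
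up to their infinite unfolding. The two basic problems are to decide whether
two terms unfold to the same tree, and to find the \emph{maximally shared} term
with a given unfolding. The best published bounds for terms of size $n$ are
$O(n^2\alpha(n))$ and $O(n^2\log n)$. We give deterministic algorithms running
in time $O(n\,\alpha(n))$ and $O(n\log n)$. They record the scopes of a term
using one extra edge per node, and we show that all these edges can be found in
linear time. We also show that the two problems are equivalent, under
linear-time reductions, to equivalence and minimisation of deterministic
automata, so binders add nothing to their asymptotic cost. We conclude with two
case studies: canonical forms for recursive programs, and equality of recursive
polymorphic types with shared definitions.
\end{abstract}
\maketitle

\section{Introduction}

A term with $\mathsf{letrec}$ is a finite description of a possibly infinite
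tree. The same tree has many descriptions: a definition can be duplicated, a
loop can be unrolled, and bound variables can be renamed. A compiler or a proof
assistant would like to recognise when two descriptions agree, and to keep only
the one with the most sharing.

For first-order terms this is classical. A cyclic term graph is a deterministic
automaton, so two graphs can be compared in time $O(n\,\alpha(n))$, where
$\alpha$ is the inverse Ackermann function~\cite{HK71,Tar75}, and a graph can be
minimised in time $O(n\log n)$~\cite{Hop71}. Binders are also well understood
when there is no recursion. Equality of shared $\lambda$-terms can be tested in
linear time~\cite{CAS19}, and the subterms of a finite term can be hashed modulo
$\alpha$-equivalence in quasi-linear time~\cite{MELFJ21,BOG24}. There it is
enough to treat a variable as a pointer to its binder.

Combining binders with cycles is harder. In an infinite tree an abstraction may
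look just like one of its own ancestors, and pointers to binders then fail to
tell different trees apart. Grabmayer and Rochel~\cite{GR14} found this
obstacle, and overcame it by placing a \emph{delimiter} on an edge for each
scope that the edge leaves. This gave algorithms for unfolding equivalence and
maximal sharing in the full calculus. However, the encoding can have quadratic
size, and the running times are $O(n^2\alpha(n))$ and
$O(n^2\log n)$~\cite[Thm.\ 7.3]{GR14}. The survey~\cite{Gra24} still reports a
quadratic cost. Faster equivalence tests have been given for recursive
types~\cite{Smo02,GP04}. That of Gauthier and Pottier~\cite{GP04} takes time
$O(n\log n)$ on $\mu$-terms, but a term with $\mathsf{letrec}$ may grow
exponentially when it is written as a $\mu$-term.

This paper closes the gap between cyclic terms with binders and cyclic terms
without them.

\subsubsection*{Contributions}

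This paper makes two technical contributions. The first is an encoding of linear
size. We join each node to its \emph{anchor}, the innermost binder that is free
in it. Two graphs have the same unfolding exactly when the resulting automata
are equivalent (\autoref{thm:equivalence}). Moreover, the minimal automaton is
again a well-scoped graph, and every graph with the same unfolding maps onto it
(\autoref{thm:collapse}).

The second contribution is algorithmic. The sets of free variables can have
quadratic total size, so we cannot afford to list them. We show that the anchors
can nevertheless be computed in linear time (\autoref{thm:anchors}), and that
they say where each definition belongs when a graph is turned back into a term
(\autoref{prop:readback}). Together these give the bounds $O(n\,\alpha(n))$ and
$O(n\log n)$ (\autoref{thm:main}). Neither bound can be improved without
improving the corresponding one for automata (\autoref{thm:reductions}).

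Three of our ingredients come from earlier work. The plan of translating,
collapsing and reading back is that of~\cite{GR14}. The \emph{levels} used in
our proofs adapt the numbering of binders in~\cite{GP04} from $\mu$-terms to
graphs. The computation of anchors adapts Tarjan's method for finding nested
loops~\cite{Tar74}.

\section{Terms, graphs and automata}

All algorithms are deterministic and run on a random access machine with words
of logarithmic length. Names and constants in an input of size $n$ are integers
of magnitude $O(n)$.

\begin{defi}[Terms]
Fix a set of constants $c$, containing a \emph{black hole} $\bullet$.
\emph{Terms} are generated by
\[
  L ::= c \mid x \mid f \mid \lambda x.L \mid L\,L \mid
        \letrec{f_1=L,\dots,f_k=L}{L} \qquad (k\ge 0),
\]
where $x$ ranges over \emph{variables} and $f$ over \emph{recursion names}.
The \emph{size} of a term is its number of symbols.
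\end{defi}

We take terms to be closed, since a free variable can be regarded as a constant.
We also assume that no name is bound twice, which one traversal can arrange.

\begin{defi}[Unfolding]
The \emph{unfolding} $\unf{L}$ is the possibly infinite $\lambda$-term, up to
$\alpha$-equivalence, obtained by applying the rule
\[
  \letrec{B}{N}\ \longrightarrow\ N[f_i := \letrec{B}{L_i}]_{i},
  \qquad B=(f_1=L_1,\dots,f_k=L_k),
\]
outermost first and avoiding capture. A subterm that is rewritten forever at its
top is replaced by $\bullet$.
\end{defi}

\subsection{Graphs with binders}

In a rooted graph, a node $a$ \emph{dominates} a node $p$ if every path from the
root to $p$ visits $a$. It does so \emph{strictly} if also $a\ne p$.

\begin{defi}[$\lambda$-graph]
A \emph{$\lambda$-graph} is a possibly infinite rooted graph in which every node
is reachable from the root and is one of the following:
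\begin{itemize}
\item an \emph{application}, with successors numbered $0$ and $1$;
\item an \emph{abstraction}, with one successor numbered $0$;
\item a \emph{constant} $c$, with no successors;
\item a \emph{variable} $v$, with no successors, together with an abstraction
      $\bind(v)$ that dominates $v$, called its \emph{binder}.
\end{itemize}
The \emph{label} of a node is its kind, together with $c$ in the case of a
constant. A \emph{homomorphism} is a map on nodes preserving the root, labels,
successors and binders.
\end{defi}

Paths always follow successors, and never the map $\bind$. A path from the root
is written as a word $\pi\in\{0,1\}^*$, and $\node(\pi)$ is its endpoint. A
\emph{$\lambda$-tree} is a $\lambda$-graph in which $\node$ is a bijection. Up
to isomorphism, $\lambda$-trees are just the closed, possibly infinite
$\lambda$-terms modulo $\alpha$-equivalence, and we identify the two.

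\begin{defi}[Unfolding of a graph]
The $\lambda$-tree $\unf{G}$ has as nodes the paths from the root of $G$, each
with the label of its endpoint. If $\pi$ ends at a variable $v$, its binder is
the \emph{last} visit of $\pi$ to $\bind(v)$, that is, the longest prefix of
$\pi$ ending there.
\end{defi}

\begin{defi}[Graph of a term]
Take the subterm occurrences of $L$ as vertices, with edges from abstractions
and applications to their immediate subterms. Add an \emph{indirection} from
each $\mathsf{letrec}$ to its body, and from each occurrence of a recursion name
to its definition. Then redirect every edge, and the root, to the end of its
chain of indirections, or to a node $\bullet$ if the chain never ends. The
reachable part, with each variable given its syntactic binder, is $\gr{L}$.
\end{defi}

\begin{prop}\label{prop:translation}
$\gr{L}$ is a $\lambda$-graph, it can be computed in linear time, and
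$\unf{\gr{L}}=\unf{L}$.
\end{prop}
\begin{proof}
Before redirection, an edge ending in the body of $\lambda x$ starts at
$\lambda x$ or in that body. This is clear for edges to immediate subterms. If a
definition lies in the body, then so does the $\mathsf{letrec}$ declaring it,
and hence so does every use of its name. Therefore $\lambda x$ dominates every
reachable occurrence of $x$. For the running time, we follow each indirection
once and store where its chain ends.

For an occurrence $u$, define a substitution $\theta_u$ on the recursion names
declared above $u$, working from the top of the term down. If $f_i$ is declared
by the occurrence $D=\letrec{B}{N}$, its value is $(\letrec{B}{L_i})\theta_D$.
One unfolding step then takes $D\theta_D$ to $N\theta_N$, and takes the value of
$f_i$ to $L_i\theta_{L_i}$. So unfolding steps follow the indirections.

No variable has to be renamed in this process. Indeed, the free variables of the
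value of $f_i$ are bound above $D$. That value is only substituted under
abstractions lying inside $D$, because the values of $\theta_D$ contain no free
$f_i$, and these abstractions bind different variables. Hence $\unf{L}$ is the
tree of paths of $\gr{L}$ with the original names, in which $x$ refers to the
nearest $\lambda x$ above it. This is $\unf{\gr{L}}$.
\end{proof}

Homomorphisms need not preserve unfoldings.

\begin{exa}[{\cite[Ex.\ 4.2]{GR14}}]\label{ex:three}
Consider the terms
\begin{align*}
  L   &= \letrec{f=\lambda x.\,f\,x}{f},\\
  L_1 &= \letrec{f=\lambda x.\,(\lambda y.\,f\,y)\,x}{f},\\
  L_2 &= \letrec{f=\lambda x.\,(\lambda y.\,f\,x)\,x}{f}.
\end{align*}
Both $\gr{L_1}$ and $\gr{L_2}$ have a homomorphism onto $\gr{L}$. We have
$\unf{L_1}=\unf{L}$. On the other hand $\unf{L_2}\ne\unf{L}$, since every second
abstraction of $\unf{L_2}$ binds nothing.
\end{exa}

\subsection{Automata}

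\begin{defi}[Automaton]
An \emph{automaton} is a set of labelled states with an initial state and a
total transition function over the alphabet $\{0,1,\up\}$. Two states are
\emph{equivalent}, written $p\sim q$, if every word leads from them to states
with the same label. Two automata are equivalent if their initial states are.
To \emph{minimise} an automaton is to compute $\sim$ on its reachable states.
\end{defi}

\begin{thm}[\cite{HK71,Tar75,Hop71}]\label{thm:automata}
For automata with at most $n$ states, equivalence can be decided in time
$O(n\,\alpha(n))$ and minimisation can be performed in time $O(n\log n)$.
\end{thm}

\section{Anchors and levels}

To repair \autoref{ex:three} we must record something about scopes. We first
show that the binders free in a node are nested, so that the innermost one leads
to all the others. The results of this section hold for infinite
$\lambda$-graphs too, and in particular for $\lambda$-trees.

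\begin{defi}[Free binder]
An abstraction $a$ is \emph{free} in a node $p$, written $a\in\fv(p)$, if there
is a path from $p$ to a variable with binder $a$ that does not visit $a$.
\end{defi}

In particular $p\notin\fv(p)$, and $\fv(v)=\{\bind(v)\}$ for a variable $v$.

\begin{lem}\label{lem:free}
The following statements hold in any $\lambda$-graph:
\begin{enumerate}
\item every $a\in\fv(p)$ strictly dominates $p$;
\item if $p$ is a successor of $q$, then $\fv(p)\subseteq\fv(q)\cup\{q\}$;
\item $\fv(p)$ is finite and linearly ordered by dominance; and
\item if $a,b\in\fv(p)$ and $b$ strictly dominates $a$, then $b\in\fv(a)$, and
      on every path from the root to $p$ the last visit to $b$ precedes the last
      visit to $a$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), a path from the root to $p$ avoiding $a$ could be extended to a
variable with binder $a$ while still avoiding $a$. For (2), prefix the
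witnessing path with the edge from $q$.

For (3), all elements of $\fv(p)$ lie on a shortest path from the root to $p$.
Suppose $b$ comes before $a$ on it. A path from the root to $a$ avoiding $b$,
followed by the rest of the shortest path, would contradict (1). So $b$
dominates $a$.

For (4), a shortest path from the root to $b$ avoids $a$, since otherwise it
would visit $b$ twice. If some path to $p$ visited $b$ after its last visit to
$a$, we could join these two paths at $b$ and reach $p$ while avoiding $a$. This
contradicts (1), and proves the claim about last visits. It follows that there
is a path from $a$ to $p$ avoiding $b$. Extending it by a witness for
$b\in\fv(p)$ gives $b\in\fv(a)$.
\end{proof}

\begin{defi}[Anchor and level]
The \emph{anchor} $\up p$ of a node $p$ is the element of $\fv(p)$ dominated by
all the others, or a new symbol $\bot$ if $\fv(p)$ is empty. The \emph{chain} of
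$p$ is the list $\up p,\up\up p,\dots$, stopping just before $\bot$. The
\emph{level} $\lv(p)$ is the length of this list.
\end{defi}

Chains are finite, because each element strictly dominates the previous one.
The anchor of the root is $\bot$, and the anchor of a variable is its binder.

\begin{lem}\label{lem:chain}
If $a\in\fv(p)$, then $a$ lies in the chain of $p$, and so $\lv(p)>\lv(a)$.
\end{lem}
\begin{proof}
By induction on $\lv(p)$: either $a=\up p$, or $a\in\fv(\up p)$ by
\autoref{lem:free}(4).
\end{proof}

The next lemma says that the position of an anchor can be read off from the
levels along a path.

\begin{lem}\label{lem:levels}
Let $\up p=a\ne\bot$. On any path from the root to $p$, the last visit to $a$ is
the last visit to a node of level less than $\lv(p)$.
\end{lem}
\begin{proof}
We have $\lv(a)=\lv(p)-1$. Let $q$ be a node visited after the last visit to
$a$. The rest of the path leads from $q$ to $p$ and avoids $a$. As
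$a\in\fv(p)$, this gives $a\in\fv(q)$. By \autoref{lem:chain},
$\lv(q)\ge\lv(a)+1=\lv(p)$.
\end{proof}

Although anchors were defined using a graph, they depend only on its unfolding.

\begin{lem}\label{lem:commute}
Let $\pi$ be a node of $\unf{G}$ and let $p=\node(\pi)$. If $\up p=\bot$, then
$\up\pi=\bot$. Otherwise $\up\pi$ is the last visit of $\pi$ to $\up p$.
\end{lem}
\begin{proof}
In a tree, the binders free in $\pi$ are the proper prefixes of $\pi$ that bind
some variable $\pi\pi'$, and $\up\pi$ is the longest of them. Suppose that
$\pi\pi'$ ends at a variable of $G$ with binder $a$. The binder of $\pi\pi'$ is
a proper prefix of $\pi$ exactly when the path $\pi'$ from $p$ does not visit
$a$. In that case it is the last visit of $\pi$ to $a$. So the binders free in
$\pi$ are the last visits of $\pi$ to the elements of $\fv(p)$. By
\autoref{lem:free}(4), the latest of these is the last visit to $\up p$.
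\end{proof}

\section{From graphs to automata}

We now add the anchors to the graph as a third kind of edge.

\begin{defi}[Anchored automaton]
The automaton $\aut{G}$ has as states the nodes of $G$, with their labels, and a
sink $\bot$ with a label of its own. Its initial state is the root. From a node
$p$, the letter $\up$ leads to $\up p$. A letter $i\in\{0,1\}$ leads to
successor $i$ of $p$, or to $\bot$ if there is none.
\end{defi}

The automaton has only one more state than $G$ has nodes. Equivalent nodes have
the same level, since $\lv(p)+1$ is the number of letters $\up$ needed to reach
$\bot$ from $p$.

\begin{thm}\label{thm:equivalence}
$\unf{G}=\unf{H}$ if and only if $\aut{G}$ and $\aut{H}$ are equivalent.
\end{thm}
\begin{proof}
By \autoref{lem:commute}, the map $\node$, extended by $\bot\mapsto\bot$, is a
map $\aut{\unf{G}}\to\aut{G}$ preserving the initial state, labels and
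transitions. So these two automata are equivalent, and likewise for $H$. This
proves the $(\Rightarrow)$ direction.

For the $(\Leftarrow)$ direction, we now know that $\aut{\unf{G}}$ and
$\aut{\unf{H}}$ are equivalent. Reading words over $\{0,1\}$ shows that the two
trees have the same nodes with the same labels. Each node is equivalent to its
counterpart, so it has the same level in both trees. By \autoref{lem:levels},
the binder of a variable $\pi$ is the longest prefix of $\pi$ whose level is
less than $\lv(\pi)$. Hence the binders agree too.
\end{proof}

\begin{exa}
In \autoref{ex:three}, every abstraction of $\gr{L}$ and $\gr{L_1}$ has anchor
$\bot$. In $\gr{L_2}$ the anchor of $\lambda y$ is $\lambda x$. The word
$00\up$ therefore separates $\aut{\gr{L_2}}$ from the other two automata.
\end{exa}

For maximal sharing we need more. Merging equivalent states must give a graph
that is still well scoped, and in which no variable has been captured.

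\begin{defi}[Collapse]
The \emph{collapse} $G/{\sim}$ has as nodes the classes $[p]$ of nodes of $G$
that are equivalent in $\aut{G}$. Its root, labels and successors are inherited
from $G$, and $\bind([v])=[\bind(v)]$.
\end{defi}

This is well defined, since transitions preserve $\sim$ and $\bind(v)=\up v$.

\begin{thm}\label{thm:collapse}
The collapse $G/{\sim}$ is a $\lambda$-graph and $\unf{G/{\sim}}=\unf{G}$.
Moreover, for every $\lambda$-graph $H$ with $\unf{H}=\unf{G}$ there is a unique
homomorphism $H\to G/{\sim}$, and it is surjective.
\end{thm}
\begin{proof}
A word $\pi$ is a path from the root in $G/{\sim}$ exactly when it is one in
$G$, and the former visits the classes of the nodes visited by the latter.
Suppose $\pi$ ends in $G/{\sim}$ at a variable. Then it ends in $G$ at a
variable $v$ of that class, and visits $a=\bind(v)$ on the way. So in
$G/{\sim}$ it visits $[a]=\bind([v])$. Thus $G/{\sim}$ is a $\lambda$-graph.

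By \autoref{lem:levels}, every node that $\pi$ visits in $G$ after its last
visit to $a$ has level greater than $\lv(a)$. No such node is equivalent to $a$.
So the last visit to $[a]$ is the same prefix of $\pi$ as the last visit to $a$,
and the two unfoldings coincide.

Now let $\unf{H}=\unf{G}$. By \autoref{thm:equivalence} the roots are
equivalent, so a word $\pi$ leads to equivalent nodes in $H$ and $G$. Every node
$q$ of $H$ is therefore equivalent to the nodes of exactly one class $h(q)$, and
every class arises in this way. The map $h$ preserves the root and labels. It
preserves successors and binders because transitions preserve $\sim$. It is
unique because every node of $H$ is reachable from the root.
\end{proof}

In particular, a finite collapse is the unique smallest $\lambda$-graph with its
unfolding, up to isomorphism.

\begin{defi}[Maximal sharing]
A term $M$ is a \emph{maximally shared form} of $L$ if $\gr{M}$ is isomorphic to
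$\gr{L}/{\sim}$.
\end{defi}

\begin{rem}
The chain of a node plays the role of the \emph{abstraction prefix}
of~\cite{GR14}, with scopes chosen as small as possible. Delimiters record how
this list changes along each edge, one element at a time. Consider
\[
  \lambda x_1\dots\lambda x_k.\ x_1\cdots x_k\ c_1\cdots c_k
\]
with distinct constants $c_i$. The last $k$ applications have level $k$ and the
constants have level $0$. So there are $k$ edges, with different targets, that
each leave $k$ scopes. This calls for $k^2$ delimiters, whereas the anchored
automaton has $O(k)$ states.
\end{rem}

\section{Algorithms}

From now on all graphs are finite. It remains to compute the anchors, and to
turn a graph back into a term.

\subsection{Computing anchors}

We use the following data structure. It maintains a partition of a fixed rooted
tree into connected sets, starting from singletons. The operation $\find(p)$
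returns the topmost node in the set of $p$. For a topmost node $p$, the
operation $\link(p)$ merges its set with that of its parent.

\begin{thm}[\cite{GT85}]\label{thm:gt}
On a tree with $n$ nodes, any sequence of $m$ such operations can be performed
online in total time $O(n+m)$.
\end{thm}

\begin{thm}\label{thm:anchors}
The anchors of a $\lambda$-graph with $n$ nodes can be computed in time $O(n)$.
\end{thm}
\begin{proof}
Fix a depth-first search tree, and list the predecessors of each node and the
variables of each binder. A strict dominator of $p$ is a proper ancestor of $p$
in this tree, so it precedes $p$ in preorder. We apply \autoref{thm:gt} to the
tree, and treat the abstractions in decreasing preorder. The round for an
abstraction $a$ is as follows.
\begin{enumerate}
\item Push $\find(v)$ onto a stack for each variable $v$ with binder $a$.
\item While the stack is not empty, pop a node $p$. If $p\ne a$ and $p$ is
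      unmarked, then mark $p$, record $a$ as its anchor, and push $\find(q)$ for
      each predecessor $q$ of $p$.
\item Perform $\link(p)$ for each node $p$ marked in this round.
\end{enumerate}
Nodes that are never marked receive the anchor $\bot$. Each node is marked at
most once and there are at most $2n$ edges, so the total time is $O(n)$.

For correctness, let $D$ be the set of abstractions treated before $a$. Define
$\tp(p)=\tp(\up p)$ if $\up p\in D$, and $\tp(p)=p$ otherwise. We maintain the
invariant that the marked nodes are those with anchor in $D$, that their
recorded anchors are correct, and that $\find=\tp$. This holds initially.
Assume that it holds at the start of the round for $a$. Note that $\tp(a)=a$,
and that every abstraction strictly dominated by $a$ is in $D$. We need two
facts.

\emph{(i) If $a\in\fv(q)$, then $\tp(q)$ has anchor $a$.} If $\up q=a$, then
$\tp(q)=q$. Otherwise $a$ strictly dominates $\up q$, so $\up q\in D$. Also
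$a\in\fv(\up q)$ by \autoref{lem:free}(4), and we conclude by induction on the
level.

\emph{(ii) If $p$ is a successor of $q$ and $\up p\in D$, then
$\tp(q)=\tp(p)$.} Put $b=\up p$, so that $\tp(p)=\tp(b)$. By
\autoref{lem:free}(2) and \autoref{lem:chain}, either $b=q$ or $b$ is in the
chain of $q$. In the second case the part of the chain up to $b$ is dominated by
$b$, so it lies in $D$. Either way $\tp(q)=\tp(b)$.

By \autoref{lem:free}(2), a predecessor of a node with anchor $a$ is either $a$
or has $a$ free. So by (i), every node pushed in this round is $a$ or has anchor
$a$. Hence only nodes with anchor $a$ are marked.

Conversely, let $\up p=a$. Take a path $p=p_0,\dots,p_k$ that avoids $a$ and
ends at a variable with binder $a$. Then $a$ is free in every $p_i$, so by (i)
every $\tp(p_i)$ has anchor $a$, and will be marked if it is pushed. We show by
downward induction that it is pushed. Step (1) pushes $\tp(p_k)$. Suppose that
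$\tp(p_{i+1})$ is pushed. If $\up p_{i+1}=a$, then this node is $p_{i+1}$
itself, and marking it pushes $\tp(p_i)$. Otherwise $\up p_{i+1}\in D$, and
$\tp(p_i)=\tp(p_{i+1})$ by (ii). Therefore $\tp(p_0)=p$ is marked.

Finally, each newly marked node $p$ is topmost in its set, so the links in step
(3) are allowed. The tree parent $q$ of $p$ is a predecessor of $p$. So $\tp(q)$
is either $a$ or a newly marked node that precedes $p$ in preorder. By induction
on preorder, step (3) merges the sets of all newly marked nodes into the set of
$a$, and it changes no other set. This is exactly the change in $\tp$ when $a$
is added to $D$.
\end{proof}

\subsection{From graphs to terms}

The anchors form a tree with root $\bot$, and this tree is the block structure
of the term we need.

\begin{defi}[Readback]
Choose a recursion name $f_p$ for each node $p$ of $G$, and a variable $x_a$ for
each abstraction $a$. For $a$ an abstraction or $\bot$, let $B_a$ be the list of
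definitions $f_p=E_p$ for the nodes $p$ with $\up p=a$, where
\[
  E_p=\begin{cases}
    c & \text{if $p$ is the constant $c$},\\
    x_{\bind(p)} & \text{if $p$ is a variable},\\
    f_q\,f_r & \text{if $p$ is an application with successors $q,r$},\\
    \lambda x_p.\,\letrec{B_p}{f_q}
      & \text{if $p$ is an abstraction with successor $q$}.
  \end{cases}
\]
The \emph{readback} of $G$ is $\rb{G}=\letrec{B_\bot}{f_s}$, where $s$ is the
root.
\end{defi}

\begin{prop}\label{prop:readback}
$\rb{G}$ is a closed term, it can be computed in linear time, and
$\gr{\rb{G}}$ is isomorphic to $G$.
\end{prop}
\begin{proof}
Each node is defined exactly once, so the term has linear size, and it can be
written down once the anchors are known. Within $E_p$, the names of $B_\bot$ are
in scope. So are the names of $B_a$ and the variable $x_a$, for every $a$ in the
chain of $p$.

If $p$ is a variable, its binder is its anchor, so $x_{\bind(p)}$ is in scope.
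Let $q$ be a successor of $p$. By \autoref{lem:free}(2) and
\autoref{lem:chain}, the anchor $\up q$ is $\bot$, or lies in the chain of $p$,
or is $p$ itself. In the last case $p$ is an abstraction, and $f_q$ is used as
the body of the block $B_p$ that declares it. So $f_q$ is in scope in every
case. Finally $f_s$ is in scope because $\up s=\bot$.

Following indirections from $f_p$ leads to $E_p$. Hence $p\mapsto E_p$ is an
isomorphism $G\to\gr{\rb{G}}$.
\end{proof}

\subsection{Equivalence and maximal sharing}

We can now prove the main result.

\begin{thm}\label{thm:main}
For terms of size at most $n$:
\begin{enumerate}
\item whether $\unf{L}=\unf{L'}$ can be decided in time $O(n\,\alpha(n))$; and
\item a maximally shared form $M$ of $L$ can be computed in time $O(n\log n)$.
\end{enumerate}
The computed term $M$ satisfies $\unf{M}=\unf{L}$. Among all terms with this
unfolding, it simultaneously has the fewest abstractions, the fewest
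applications and the fewest variable occurrences.
\end{thm}
\begin{proof}
By \autoref{prop:translation} and \autoref{thm:anchors}, the automata
$\aut{\gr{L}}$ and $\aut{\gr{L'}}$ can be built in time $O(n)$. Then (1) follows
from \autoref{thm:equivalence} and \autoref{thm:automata}. For (2), minimise
$\aut{\gr{L}}$, form the collapse, and let $M$ be its readback. This is correct
by \autoref{thm:collapse} and \autoref{prop:readback}.

The abstractions, applications and variable occurrences of $M$ correspond
bijectively to the nodes of the collapse with those labels. If
$\unf{N}=\unf{L}$, then $\gr{N}$ maps onto the collapse by
\autoref{thm:collapse}, and the nodes of $\gr{N}$ with those labels are
occurrences in $N$. This proves the last claim.
\end{proof}

The only steps that are not linear are the two calls to \autoref{thm:automata},
and these cannot be avoided.

\begin{thm}\label{thm:reductions}
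Unfolding equivalence and equivalence of automata reduce to each other in linear
time. So do maximal sharing and minimisation of automata.
\end{thm}
\begin{proof}
One direction is the proof of \autoref{thm:main}. For the other, take an
automaton with initial state $s$, and write $p{\cdot}i$ for the state reached
from $p$ by the letter $i$. Let $c_p$ be a constant naming the label of $p$, and
form the term
\[
  \letrec{\bigl(f_p=c_p\ f_{p\cdot0}\ f_{p\cdot1}\ f_{p\cdot\up}\bigr)_p}{f_s}.
\]
There are no abstractions, so every anchor is $\bot$. The unfolding from $f_p$
lists the label reached from $p$ by each word, and nothing else. Hence two
automata are equivalent exactly when their terms have the same unfolding.
Likewise, two reachable states are equivalent exactly when their definitions
have the same image in the collapse. Given a maximally shared form, we find
these images in linear time by traversing the original graph and following the
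same edges in the graph of that form.
\end{proof}

\section{Case studies}

\subsection{Canonical forms}

To store recursive programs in a table, one wants a key that can be computed
from each program separately. Blaauwbroek, Ol\v{s}\'ak and Geuvers provide
hashes of this kind for finite terms~\cite{BOG24}. The collapse provides an
exact key for closed terms with $\mathsf{letrec}$.

\begin{cor}
Fix the integer codes of the constants. From a term $L$ of size $n$ one can
compute, in time $O(n\log n)$, a sequence $\kappa(L)$ of $O(n)$ integers such
that $\kappa(L)=\kappa(L')$ if and only if $\unf{L}=\unf{L'}$.
\end{cor}
\begin{proof}
Number the nodes of the collapse in depth-first order, taking successor $0$
first. For each node, list its label and the numbers of its successors or
binder. The numbering is invariant under isomorphism, and the list determines
the graph. By \autoref{thm:collapse}, two collapses are isomorphic exactly when
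they have the same unfolding.
\end{proof}

\subsection{Recursive types with shared definitions}

In System F with equirecursive types, two types are equal when they unfold to
the same tree~\cite{GP04}. Programs usually present such types as nested groups
of named, mutually recursive definitions without parameters. We can treat these
directly. Using constants $\mathsf{arr}$ and $\mathsf{all}$, write
\[
  \sigma\to\tau\ \text{ as }\ \mathsf{arr}\ \sigma\ \tau,\qquad
  \forall X.\tau\ \text{ as }\ \mathsf{all}\ (\lambda X.\tau),\qquad
  \mu X.\tau\ \text{ as }\ \letrec{X=\tau}{X},
\]
and write each group of definitions as a $\mathsf{letrec}$. This translation has
linear size, commutes with unfolding and is injective on trees. So
\autoref{thm:main} compares and minimises such types in time quasi-linear in
the size of the definitions, which never have to be expanded.

\section{Conclusion, related and further work}

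We have shown that unfolding equivalence and maximal sharing in the
$\lambda$-calculus with $\mathsf{letrec}$ cost the same, up to linear time, as
the corresponding problems for automata. This removes a factor of $n$ from both
bounds of~\cite{GR14}.

Graphs with explicit scopes have long been used as a semantics for cyclic
$\lambda$-terms~\cite{AB97}. The abstraction prefixes of~\cite{GR14} store these
scopes as a list at each node. Anchors store the same kind of list as a path in
a single tree. Gauthier and Pottier~\cite{GP04} number each binder so as to
exceed the variables free in it, which turns $\alpha$-equivalence of recursive
types into first-order equality. Our \autoref{lem:levels} is the analogue of
this for graphs. Numbers alone do not suffice for sharing, as they would merge
variables that have the same level but inequivalent binders. The anchor edges
prevent this.

Two limitations remain. The computed term minimises abstractions, applications
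and variable occurrences, but we make no claim about its number of
$\mathsf{letrec}$ definitions. Also, we have not made either algorithm linear.
By \autoref{thm:reductions}, doing so would require linear-time algorithms for
automata, and we leave that question open.

\end{document}
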